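\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

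\begin{document}

\title[Overshoot of kinetic shock profiles]{Overshoot of kinetic shock profiles for the Landau equation with Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that kinetic shock profiles cease to be monotone above an explicit Mach number. For the Landau equation with Coulomb potential, the temperature of every smooth profile exceeds its downstream value somewhere if $3/\sqrt5<\Ma<\sqrt{21/5}$, and the density does so if $\Ma>\sqrt{21/5}$. For every $\Ma\neq\sqrt{21/5}$, the downstream state is approached at a sharp sub-exponential rate $e^{-\ka\sqrt x}$. The existence of the profile is a hypothesis, but neither smallness nor a rate of convergence is assumed. The proof shows that the far field is driven by fast particles from the shock layer, which act on the bulk of the gas as a heat source of definite sign. They are in deficit below $\Ma=\sqrt{21/5}$ and, because of Fermi acceleration, in excess above it.
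\end{abstract}

\subjclass[2020]{35Q20, 35L67, 35C07, 82C40}
\keywords{Landau equation, shock waves, temperature overshoot, sub-exponential decay}

\maketitle

\section{Introduction}

\subsection{Landau equation with Coulomb potential}
A plane flow of particles undergoing Coulomb collisions is described by
\begin{equation}\label{landau}
\pa_tF+v_1\pa_xF=Q(F,F),\qquad x\in\R,\quad v\in\R^3,
\end{equation}
where
$$
Q(G,F)=\nabla\cdot\big(A[G]\nabla F-b[G]F\big)=A[G]:\nabla^2F+8\pi GF,
$$
$$
A[G]=\Phi*G,\qquad b[G]=\nabla\cdot A[G],\qquad \Phi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
$$
Here $\nabla$ and the convolution act on $v$. Collisions conserve mass, momentum and energy. The density, bulk velocity and temperature are given by
$$
\rho=\int F\dd v,\qquad \rho u=\int vF\dd v,\qquad 3\rho T=\int|v-u|^2F\dd v .
$$

\subsection{Shock profile}
In the frame of the shock, a profile solves
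\begin{equation}\label{steady}
v_1\pa_xF=Q(F,F),\qquad \lim_{x\to\pm\infty}F=M_\pm:=\frac{\rho_\pm}{(2\pi T_\pm)^{3/2}}e^{-|v-u_\pm e_1|^2/2T_\pm}.
\end{equation}
The gas enters from the left with Mach number $\Ma=u_-/\sqrt{5T_-/3}>1$, and the Rankine--Hugoniot conditions read
\begin{equation}\label{RH}
\frac{\rho_+}{\rho_-}=\frac{u_-}{u_+}=\frac{4\Ma^2}{\Ma^2+3},\qquad
\frac{T_+}{T_-}=\frac{(5\Ma^2-1)(\Ma^2+3)}{16\Ma^2}.
\end{equation}

\begin{definition}\label{def}
A shock profile is a smooth solution $F\geq0$ of \eqref{steady}--\eqref{RH} such that $(1+|v|)^k\pa_{x,v}^\alpha F$ is bounded for all $k$ and $\alpha$. The limits in \eqref{steady} are taken in $L^1_v$.
\end{definition}

By interpolation, the limits then hold in the Schwartz topology. For the Navier--Stokes equations of an ideal gas, $\rho$ and $T$ increase through the shock at every Mach number \cite{Gi}. We ask whether the same is true at the kinetic level.

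In the proofs we translate and dilate $v$, and rescale $x$ and $F$, so that $M_+$ becomes $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. The equation is then
\begin{equation}\label{eq}
\xi\pa_xF=Q(F,F),\qquad \xi:=v_1+s,\qquad s:=u_+/\sqrt{T_+},
\end{equation}
and $M_-$ has density $\rho_-$, velocity $Ue_1$ with $U>0$, and temperature $T_-<1$. By \eqref{RH},
\begin{equation}\label{param}
s^2=\frac{5(\Ma^2+3)}{3(5\Ma^2-1)}<\frac53,\qquad \frac{U^2}{1-T_-}=\frac{15(\Ma^2-1)}{5\Ma^2+3}.
\end{equation}
Thus $s<1$ exactly when $\Ma^2>9/5$, and $U^2>2(1-T_-)$ exactly when $\Ma^2>21/5$.

\subsection{Notations}
The positive constants $c,C$ may depend on the profile. We write
$$
r=|v|,\qquad \omega=v/r,\qquad E=r^2/2,\qquad \jb v=\sqrt{1+r^2},\qquad \Pi_\omega=I-\omega\otimes\omega ,
$$
and $a_\pm=\max(\pm a,0)$. The unknowns are $f=F-\mu$, $g=F/\mu$ and $h=g-1$. We use the weak and strong norms
$$
m(x)=\int\frac{|f|}{\jb v}\dd v,\qquad n(x)=\sup_v\jb v^{10}\big(|f|+|\nabla f|+|\nabla^2f|\big),
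$$
and the pairing $(\varphi,u)=\iint\varphi u\mu\dd v\dd x$. The letter $B$ denotes a unit cube in $\R\times\R^3$, and $2B$ the concentric cube of side two.

\subsection{Main results}

\begin{theorem}\label{main}
Let $F$ be a shock profile with $\Ma\neq\sqrt{21/5}$. There exist $\ka\in(0,\infty)$ and a sequence $x_j\to+\infty$ such that
\begin{equation}\label{rate}
\|F(x)-M_+\|_{L^1_v}\leq e^{-(\ka+o(1))\sqrt x}\ \text{ as }x\to+\infty,\qquad |\rho(x_j)-\rho_+|=e^{-(\ka+o(1))\sqrt{x_j}} .
\end{equation}
Moreover, the following hold.

{\rm(1)} If $\Ma<\sqrt{21/5}$, then $\rho(x_j)<\rho_+$ and
\begin{equation}\label{ratio}
\lim_{j\to\infty}\frac{T(x_j)/T_+-1}{1-\rho(x_j)/\rho_+}=\frac{2(5\Ma^2-9)}{3(5\Ma^2-1)} .
\end{equation}

{\rm(2)} If $\Ma>\sqrt{21/5}$, then $\rho(x_j)>\rho_+$.
\end{theorem}

The right-hand side of \eqref{ratio} changes sign at $\Ma=3/\sqrt5$, which gives the following.

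\begin{corollary}\label{cor}
Every shock profile satisfies
$$
\sup_xT>T_+\quad\text{if }\ \frac3{\sqrt5}<\Ma<\sqrt{\frac{21}5},\qquad\qquad
\sup_x\rho>\rho_+\quad\text{if }\ \Ma>\sqrt{\frac{21}5}.
$$
In these two ranges there is no profile with monotone density and temperature.
\end{corollary}

\begin{remark}
The two thresholds are about $1.342$ and $2.049$. We do not construct profiles, and the published existence theory \cite{ABN} covers only weak shocks. Corollary \ref{cor} is thus an a priori statement about strong shocks. We do not treat the single value $\Ma=\sqrt{21/5}$. The overshoot that we find lies in the tail of the profile, and we give no lower bound for the height of the maximum.
\end{remark}

\begin{remark}
The weak shocks of \cite{ABN} fit Definition \ref{def}. Their sign follows from the comparison argument of Lemma \ref{lm.comp}, applied to $-F$, and their higher derivatives are bounded by \cite{HS}. For them, \eqref{rate} shows that the exponent $1/2$ in the decay estimate of \cite{ABN} is optimal.
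\end{remark}

\subsection{Relevant literature}
Weak Boltzmann shocks were constructed in \cite{NT,CN}, and by other methods in \cite{LY1,MZ}. For hard spheres, the center manifold constructions \cite{LY2,PZ} also give the monotonicity of the characteristic speed along a weak profile. Existence was extended to the Landau equation in \cite{ABN}, to non-cutoff kernels in \cite{Wy}, and to cutoff soft potentials and binary mixtures by Duan, Li and Zhang \cite{DLZ}. The estimates of \cite{CN,ABN,DLZ} contain a remainder that is only known to decay sub-exponentially in $x$. Formal studies of relaxation models \cite{Ly,Na} attribute such tails to the long free paths of fast particles. The remainder in \cite{DLZ} was our starting point. We show that its Landau counterpart is really present, at any amplitude, and that it decides whether the profile can be monotone.

Temperature overshoot is an old subject in rarefied gas dynamics. Yen \cite{Ye} deduced from the conservation laws that the longitudinal temperature overshoots when $\Ma^2>9/5$. The same threshold governs the isothermal jump in an inviscid heat-conducting gas \cite{ZR}. Yen's identity gives no conclusion for the full temperature. For that quantity the evidence, which concerns the Boltzmann equation, comes from moment expansions \cite{EB} and from computations. These show a maximum of about one percent for strong hard-sphere shocks \cite{CFG,Ro}, and its onset is usually placed above $\Ma=3$, see \cite{SS}. We know of no earlier proof of an overshoot of $T$ or $\rho$ for the Landau or the Boltzmann equation. Our argument does not cover the latter. There two fast molecules can produce a faster one, and we cannot determine the sign in Proposition \ref{pr.sign}.

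We borrow several ideas. Adding an absorption at bounded velocities follows \cite{GMM}, and Gaussian barriers for the Landau equation appear in \cite{CSS}. The truncated exponential weight \eqref{weight} comes from the work of Foss and Korshunov \cite{FK} on heavy-tailed convolutions. The energy gain of particles that cross a shock and return is the first-order Fermi mechanism, see \cite{Be}.

\subsection{Outline of the paper}
A particle of speed $r\gg1$ slows down over a distance of order $r^4$, so the shock layer is thin on its scale. Section \ref{sec2} collects linear estimates and shows that the slower particles are close to local equilibrium. In Section \ref{sec3} we first prove that $F-\mu$ has a definite sign where $x$ is a small multiple of $r^4$. We then carry this sign to the far field. There the fast particles transport energy but almost no mass or momentum. The conservation laws therefore move the bulk along the Rayleigh line, on which $\delta T=(s^2-1)\delta\rho$. Two regularity lemmas and a barrier are proved in the Appendix.

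\section{Preliminary estimates on collision operator}\label{sec2}

We have $\Phi(v-v_*)v=\Phi(v-v_*)v_*$. Expanding $\Phi$ then gives, for $|G|\le\jb v^{-10}$ and $r\geq1$,
\begin{equation}\label{exp}
\begin{gathered}
A[G]=\frac{\Pi_\omega}r\int G\dd v_*+O(r^{-2}),\qquad A[G]v=\frac{\Pi_\omega}r\int v_*G\dd v_*+O(r^{-2}),\\
A[G]v\cdot v=\frac1r\int|\Pi_\omega v_*|^2G\dd v_*+O(r^{-2}).
\end{gathered}
\end{equation}
Put $A=A[F]$ and $A_0=A[\mu]$. The mass flux $\int\xi F\dd v=s$ is constant, so $\rho\geq c$. Hence $A\geq c\jb v^{-3}I$, see \cite{Si}. By symmetry and \eqref{exp}, $A_0v=-b[\mu]=2r^{-2}\omega+O(r^{-3})$. Define
$$
\cP=\xi\pa_x-A:\nabla^2+2Av\cdot\nabla,\qquad \cP_0=\xi\pa_x-A_0:\nabla^2+2A_0v\cdot\nabla,
$$
$$
V=Q(F,\mu)/\mu=A[f]:(v\otimes v-I)+8\pi f .
$$
The adjoint $\cP_0^*$ for the pairing $(\cdot,\cdot)$ is obtained by changing $x$ into $-x$. Equation \eqref{eq} takes either of the forms
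\begin{equation}\label{eqg}
\cP g=Vg,\qquad \cP_0h=V+Q(f,f)/\mu .
\end{equation}
The potential $V$ satisfies
\begin{equation}\label{Vb}
|V|\leq \frac{Cn}{\jb v},\qquad \int|V|\mu e^{\theta E}\dd v\leq C_\theta m\quad(\theta<1).
\end{equation}
Applying \eqref{exp} to $M_-$, we also find
\begin{equation}\label{Vup}
rV=\rho_-\big[U^2(1-\omega_1^2)-2(1-T_-)\big]+o(1)\qquad\text{as }x\to-\infty,\ r\to\infty .
\end{equation}
For functions of the energy,
\begin{equation}\label{rad}
\cP\psi(E)=(2Av\cdot v-\tr A)\psi'-(Av\cdot v)\psi'' .
\end{equation}
We fix $R_0$ and $x_1$ so large that
\begin{equation}\label{slow}
2Av\cdot v-\tr A\geq\frac1r,\qquad Av\cdot v\leq\frac3r,\qquad \cP r^4\geq2r\geq|\xi|\qquad(r\geq R_0,\ x\geq x_1),
\end{equation}
and that the same holds for $A_0$ and $\cP_0$. We enlarge $R_0$ below when necessary.

\begin{lemma}\label{lm.comp}
Let $\mathcal T=\xi\pa_x-Q(F,\cdot)$ and $R\geq R_0$. Let $u$ be smooth and bounded on $\{r\geq R\}$, with $\mathcal Tu\leq0$ there and $u\leq0$ for $r=R$. If $ru_+\to0$ as $r\to\infty$, uniformly in $x$, then $u\leq0$. Moreover, $F\leq Ce^{-24\theta_0E}$ for some $\theta_0\in(0,1/48]$.
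\end{lemma}

\begin{proof}
By \eqref{exp}, $\tr A\geq c/r$ and $Av\cdot v\leq C/r$ for all $x$. So for $r\geq R_0$ and small $\beta>0$ we have $\mathcal Tr^{-1}\geq cr^{-4}$ and $\mathcal Te^{-\beta E}\geq0$. Suppose that $\sup ru>0$. For small $\eta>0$, the function $ru-\eta\jb x$ has a maximum point, at which $r\leq C$ and $ru\geq c$ uniformly in $\eta$. There $\mathcal Tu\geq ru\,\mathcal Tr^{-1}-\eta|\xi|/r>0$, a contradiction. The last claim follows by taking $u=F-Ce^{-\beta E}$.
\end{proof}

We now interpolate on unit cubes, using the derivative bounds in Definition \ref{def}. This gives $|f|+|\nabla^2f|\leq Ce^{-12\theta_0E}$ and, for every $\vep>0$,
\begin{equation}\label{interp}
n\leq C_\vep m^{1-\vep},\qquad n(x)\leq C_\vep\Big(\int_x^{x+1}m\Big)^{1-\vep},\qquad |Q(f,f)|\leq Cm^{3/2}e^{-4\theta_0E}.
\end{equation}

Next we invert $\cP_0$ after adding an absorption. For $\theta\in[\theta_0/2,3/4]$ let
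$$
\Psi_\theta^\pm(x,v)=\exp\Big(\theta E\pm\ka_1\sqrt{\jb x+E^2}\Big).
$$
For large $r$, \eqref{rad} gives $\cP_0\Psi_\theta^\pm\geq\frac2r\big(\theta(1-\theta)-C\ka_1-C/r\big)\Psi_\theta^\pm$. We fix a small $\ka_1\leq\theta_0/8$, and a nonnegative $\chi\in C_c^\infty(\R^3_v)$ that is large on a large ball. Then
\begin{equation}\label{lyap}
(\cP_0+\chi)\Psi_\theta^\pm\geq c\,\Psi_\theta^\pm/\jb v,\qquad (\cP_0+\chi)(r^4+C)\geq\jb v ,
\end{equation}
and likewise for $\cP_0^*$. Let $Z_t=(X_t,v_t)$ be the diffusion generated by $-\cP_0$, and set
$$
\cG S(z)=\EE_z\int_0^\infty e^{-\int_0^t\chi(v_{t'})\dd t'}S(Z_t)\dd t .
$$
This is the Green operator of the process killed at rate $\chi$. Its adjoint $\cG^*$ is its mirror image in $x$. By \eqref{lyap} and It\^o's formula, both operators satisfy
\begin{equation}\label{green}
\cG(\Psi_\theta^\pm/\jb v)\leq C\Psi_\theta^\pm,\qquad \cG\jb v\leq C\jb v^4,\qquad \cG\chi=1 .
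\end{equation}
We call a function \emph{tempered} if its $L^2$ norm on the unit cube centered at $(x,v)$ is at most $C\jb x^Ce^{(1-3\theta_0/4)E}$.

\begin{lemma}\label{lm.dual}
Let $u$ and $S$ be tempered, with $(\cP_0+\chi)u\leq S$ in distributions. Then $(\varphi,u)\leq(\cG^*\varphi,S)$ for $0\leq\varphi\in C_c^\infty$. Moreover, for $\theta\in[\theta_0,2/3]$,
\begin{equation}\label{kernel}
\int_x^{x+1}\!\!\int u_+\mu e^{\theta E}\leq C\iint e^{-\ka_1|x-y|^{1/2}}S_+(y,v)\,\mu e^{(\theta+2\ka_1)E}\dd v\dd y .
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi=\cG^*\varphi$ solves $(\cP_0^*+\chi)\phi=\varphi$ and is smooth by H\"ormander's theorem. It satisfies $0\leq\phi\leq C\Psi^-_{\theta_0/2}$, and Lemma \ref{lm.reg} bounds $\nabla\phi$ on each cube. We test the inequality with $\mu\phi$ times a cutoff. By these bounds, the cutoff errors vanish in the limit. For \eqref{kernel}, take $\varphi\leq\one_{[x,x+1]}e^{\theta E}\leq C\Psi^-_{\theta+2\ka_1}(\cdot-x)/\jb v$ and use \eqref{green}.
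\end{proof}

Let $\mathcal N=\mathrm{span}\{1,v,E\}\mu$, and define the flux $\mathcal J(G)=\int\xi\,(1,v,E)\,G\dd v$. The characteristic speeds $s$ and $s\pm\sqrt{5/3}$ do not vanish, so $\mathcal J$ is invertible on $\mathcal N$. A computation gives
\begin{equation}\label{Hstar}
H_*:=\mu\Big[1-sv_1+(s^2-1)\big(E-\tfrac32\big)\Big],\qquad \mathcal J(H_*)=(0,0,-\gamma_*),\qquad \gamma_*=\frac s2(5-3s^2)>0 .
\end{equation}
The conservation laws imply that $\mathcal J(f(x))=0$ for all $x$.

\begin{lemma}\label{lm.liou}
Let $\tilde f$ solve $\xi\pa_x\tilde f=Q(\mu,\tilde f)+Q(\tilde f,\mu)$ on $\R\times\R^3$, and suppose that $\iint\jb x^{-2}\jb v^{-1}e^{\theta_0E}|\tilde f|<\infty$. Then $\tilde f$ is an element of $\mathcal N$ independent of $x$.
\end{lemma}

\begin{proof}
After a convolution in $x$, we may assume that $\tilde f$ is smooth and that $\int\jb v^{-1}e^{\theta_0E}|\tilde f|\dd v\leq C\jb x^2$. Let $\tilde h=\tilde f/\mu$, so that $\cP_0\tilde h=\tilde V:=Q(\tilde f,\mu)/\mu$. By Lemma \ref{lm.reg}, $\tilde h$ and $\tilde V$ are tempered. Kato's inequality gives $(\cP_0+\chi)|\tilde h|\leq\chi|\tilde h|+|\tilde V|$. We apply \eqref{kernel} with $\theta=2/3$, then \eqref{Vb}, and then Lemma \ref{lm.reg} again. This yields
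\begin{equation}\label{L2}
\int_x^{x+1}\!\!\int\big(\tilde h^2+|\nabla\tilde h|^2\big)\mu e^{E/4}\leq C\jb x^4 .
\end{equation}

The flux of $\tilde f$ is constant. Subtracting an element of $\mathcal N$, we may assume that it vanishes. Let $\mathbf L\tilde h=-[Q(\mu,\tilde f)+Q(\tilde f,\mu)]/\mu$. By \cite{Guo}, $\int\tilde h\,\mathbf L\tilde h\,\mu\dd v$ controls the squared $L^2(\mu/\jb v)$ norm of the component of $\tilde h$ orthogonal to $1,v,E$. The other component is controlled too, since the flux vanishes and $\mathcal J$ is invertible on $\mathcal N$. Testing the equation with $\tilde he^{-|x|/\ell}$, we obtain
$$
I_\ell:=\iint e^{-|x|/\ell}\frac{\tilde h^2\mu}{\jb v}\leq\frac C\ell\iint e^{-|x|/\ell}|\xi|\tilde h^2\mu\leq\frac12I_\ell+C\ell^5e^{-c\ell}.
$$
In the last step we split the integral at $\jb v^2=c\ell$ and used \eqref{L2}. Letting $\ell\to\infty$ gives $\tilde h=0$.
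\end{proof}

Fix a projection $\bP$ onto $\mathcal N$, defined by five moments against functions in $C_c^\infty(\R^3)$. For $\ell\geq1$ put
$$
\Lambda_\ell=\jb v^{-1}\min(e^{\theta_0E},\ell),\qquad \Lambda'_\ell=\jb v^{-1}\min(\jb v^4,\sqrt\ell).
$$

\begin{lemma}\label{lm.loc}
There is a function $\vep(\ell)$, tending to $0$ as $\ell\to\infty$, such that for all $x$
\begin{equation}\label{loc}
\int_x^{x+1}\!\!\int|f-\bP f|\Lambda'_\ell\leq\vep(\ell)\int_{|t|\leq\ell}\jb t^{-2}\Big(\int|f|\Lambda_\ell\dd v+\ell m^{3/2}\Big)(x+t)\dd t .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are $\ell_j\to\infty$ and $x_j$ for which the ratio of the two integrals stays above a positive constant. Let $f_j$ be $f(x_j+\cdot)$ divided by the integral on the right. By \eqref{interp}, $f_j$ solves the linearized equation up to an error that is $O(1/\ell_j)$ in $L^1_{\rm loc}$. By \eqref{eqg}, \eqref{Vb} and Lemma \ref{lm.cpt}, a subsequence converges in $L^1_{\rm loc}$.

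The ratio $\Lambda'_\ell/\Lambda_\ell$ is uniformly small when both $r$ and $\ell$ are large. Hence large velocities contribute neither to the limit of $A[f_j]$ nor to that of the left-hand side of \eqref{loc}. By Fatou's lemma, the limit satisfies the assumptions of Lemma \ref{lm.liou}, so it lies in $\mathcal N$. The left-hand side of \eqref{loc} for $f_j$ then tends to zero, a contradiction.
\end{proof}

\section{Downstream structure of shock profile}\label{sec3}

Throughout this section, $\sigma=-1$ if $\Ma<\sqrt{21/5}$ and $\sigma=+1$ if $\Ma>\sqrt{21/5}$.

\subsection{Decay estimate}

\begin{proposition}\label{pr.decay}
We have $n(x)\leq Ce^{-c\sqrt x}$ for $x\geq0$.
\end{proposition}

\begin{proof}
Let $\bar m(x)=\int_x^{x+1}m$ and $\bar M(x)=\int_x^{x+1}\int|f|e^{\theta_0E}$. By \eqref{eqg} and Kato's inequality,
\begin{equation}\label{kato}
\cP_0|h|\leq|V|+|Q(f,f)|/\mu .
\end{equation}
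Add $\chi|h|$ to both sides. Then \eqref{kernel}, \eqref{Vb} and \eqref{interp} give
\begin{equation}\label{d1}
\bar M(x)\leq C\int e^{-\ka_1|x-y|^{1/2}}m(y)\dd y .
\end{equation}
Since $\mathcal J(f)=0$, we have
$$
|\bP f|\leq C|\mathcal J(f-\bP f)|\leq C\int|f-\bP f|\Lambda'_\ell\dd v+o(1)\int|f|e^{\theta_0E}\dd v\qquad(\ell\to\infty).
$$
Recall that $m\to0$ as $x\to+\infty$. By Lemma \ref{lm.loc}, for every $\vep>0$ there are $\ell$ and $X\geq\ell^2$ such that
\begin{equation}\label{d2}
\bar m(x)\leq\vep\sum_{|j|\leq\ell+1}\jb j^{-2}\bar M(x+j),\qquad x\geq X .
\end{equation}
For $\eta>0$ let $\mathcal W=e^{-\ka_1\sqrt{x_+}/2}+\eta$ and $N_\eta=\sup\bar m/\mathcal W<\infty$. Then \eqref{d1} gives $\bar M\leq CN_\eta\mathcal W$. Next, \eqref{d2} gives $\bar m\leq C\vep N_\eta\mathcal W$ for $x\geq X$, with $C$ independent of $\vep,\ell,\eta$. Choosing $C\vep\leq1/2$, we obtain $N_\eta\leq\sup_{x\leq X}\bar m/\mathcal W$, which is bounded uniformly in $\eta$. We let $\eta\to0$ and use \eqref{interp}.
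\end{proof}

\subsection{Sign of the fast particles}
The goal of this part is the following statement.

\begin{proposition}\label{pr.sign}
The function $\sigma h$ is bounded below. For each $y_0\in(0,1/50]$ there are $c_1>0$ and $R$ such that
$$
\sigma h\geq2c_1\qquad\text{for }\ y_0\jb v^4\leq x\leq2y_0\jb v^4,\quad r\geq R .
$$
\end{proposition}

Here $Z_t=(X_t,v_t)$ is the diffusion generated by $-\cP$. It runs backward along trajectories, so that ${\rm d}X=-\xi\dd t$. The letter $r$ denotes its initial speed. We first describe its motion on the scale $x\sim r^4$.

\begin{lemma}\label{lm.steer}
Consider initial points with $r\to\infty$, $x/r^4\to y\in\R$ and $v/r\to\omega^0$. Let the process be generated by $-\cP$ up to a stopping time $\tau$, and by $-\cP_0$ afterwards. Assume that $r^{-2}\int_0^\tau n(X_t)\dd t\to0$ in probability. Let $t_0<1/6$, let $\omega:[0,t_0]\to\mathbb S^2$ be continuous with $\omega(0)=\omega^0$, and set
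$$
\varrho(t)=(1-6t)^{1/3},\qquad Y(t)=y-\int_0^t\varrho\,\omega_1\dd t' .
$$
Then, for any given uniform neighborhood of $(Y,\varrho\omega)$ on $[0,t_0]$, the path $(X_{r^3t}/r^4,v_{r^3t}/r)$ stays in it with probability bounded away from zero.
\end{lemma}

\begin{proof}
By \eqref{exp}, the generator of the rescaled process is
$$
-\varrho\omega_1\pa_Y-2\varrho^{-2}\pa_\varrho+\varrho^{-3}\Delta_{\mathbb S^2},
$$
up to coefficients of size $O(r^{-1})+O(r\,n(X)\one_{t\le\tau})$ on compact subsets of $\{\varrho>0\}$. By assumption, the errors have vanishing time integral. The limiting martingale problem is well posed, so the process converges in law \cite{SV}. In the limit, $\varrho$ is the function above and $\omega$ is a time-changed Brownian motion on the sphere. The law of the latter has full support, and the portmanteau theorem completes the proof.
\end{proof}

We refer to the use of this lemma as \emph{steering}. Extracting subsequences makes the lower bounds uniform for $y$ in a bounded set. Note that $\int_0^t\varrho=(1-\varrho^4)/8$. At $t=1/7$ this integral exceeds $1/10$, while $\varrho>1/2$.

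\begin{lemma}\label{lm.esc}
Let $\vep>0$ and let $r$ be large. Suppose that $x\geq r$, and that either $x\geq\vep r^4$ or $\omega_1\leq-\vep$. Then, with probability at least $c(\vep)>0$, the speed falls to $R_0$ before time $r^5$, and $X_t\geq r/2$ until then.
\end{lemma}

\begin{proof}
First let $x\geq8r^4$. Let $\tau$ be the first time at which $|v_t|=R_0$ or $X_t=x/2$. By \eqref{slow}, $\EE\int_0^\tau|\xi|\dd t$ and $\EE\tau$ are at most $r^4$. So with probability at least $1/2$ we have $X_\tau>x/2$ and $\tau\leq8r^4$.

Now let $x<8r^4$. We steer, switching to $\cP_0$ at time $r^3$ or when $X=r/2$. Proposition \ref{pr.decay} verifies the assumption of Lemma \ref{lm.steer}. If $\omega_1\leq-\vep$, we keep the direction fixed, so that $X$ increases. Otherwise we turn it to $-e_1$ within rescaled time $\vep/2$. In both cases $X$ stays above $r/2$, and $Y$ is eventually bounded below by a positive constant. We stop when $\varrho$ is so small that $X\geq8|v_t|^4$, and apply the first case.
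\end{proof}

\begin{proof}[Proof of Proposition \ref{pr.sign} for $\sigma=+1$]
Clearly $h\geq-1$. By \eqref{eqg}, $e^{\int_0^tV}g(Z_t)$ is a nonnegative local martingale. Hence
\begin{equation}\label{FK}
g(z)\geq\EE_z\big[e^{\int_0^\tau V\dd t}g(Z_\tau);\ \tau<\infty\big]
\end{equation}
for every stopping time $\tau$. By \eqref{Vup} there is $\vep>0$ such that $V\geq c/r$ for $|\omega_1|\leq3\vep$, when $-x$ and $r$ are large. We follow the process through three stages.

{\it Stage 1.} We steer the direction quickly to $e_1$. Just before $Y$ vanishes, we turn it to $\omega_1=3\vep/2$ and cross $Y=0$. As $y\leq1/25$, this can be done before rescaled time $1/7$. So with probability at least $c$, the process reaches $X=r$ before time $r^3$, with $|v_t|\in[r/2,2r]$ and $\omega_1\in[\vep,2\vep]$. During this stage $\int|V|\dd t=o(1)$ by Proposition \ref{pr.decay}.

{\it Stage 2.} Let $r'$ be the speed at the end of Stage 1. Rescale $v$, $t$ and $X$ by $r'$, $r'^2$ and $r'^3$. By \eqref{exp}, the noise has variance $O(1/r)$ and the drift of the velocity is bounded. For $X\leq-r$, this drift equals $-2\rho_-U\Pi_\omega e_1+o(1)$. The rescaled path therefore converges in probability to the solution of
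$$
\dot Y=-\omega_1,\qquad \dot\omega_1=-2\rho_-U(1-\omega_1^2),\qquad Y(0)=0,
$$
with constant speed, as long as $Y\leq0$. By symmetry, this solution returns to $Y=0$ after a time bounded below, with the opposite value of $\omega_1$. The slab $|X|\leq3r$ is crossed in unscaled time $O(1)$. Thus, with probability tending to one, the process reaches $X=3r$ with $\omega_1\leq-\vep/2$ and speed $(1+o(1))r'$. During this stage $\int V\dd t\geq cr$.

{\it Stage 3.} By Lemma \ref{lm.esc}, with probability at least $c$ the process ends at a point with $|v_t|=R_0$ and $X\geq r/5$. There $g\geq1/2$. On the way $\int|V|\dd t=o(1)$.

By the strong Markov property and \eqref{FK}, $g\geq ce^{cr}$ in the stated region.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr.sign} for $\sigma=-1$]
By \eqref{Vup} there are $c_0,x_0>0$ such that, for $r\geq R_0$,
\begin{equation}\label{kq}
V\leq-k\ \text{ if }x<-x_0,\qquad n+r|V|\leq q\ \text{ if }x\geq-x_0,
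\end{equation}
where $k=c_0r^{-1}\one_{x<-x_0}$ and $q=C\jb x^{-12}$. Given $\vep\in(0,1/4]$, Lemma \ref{lm.bar} provides $R$ and a function $\zeta$ with
\begin{equation}\label{zeta}
|\zeta|\leq\vep,\qquad \cP\zeta\geq qr^{-1}\one_{x\geq-x_0}-\vep k\qquad(r\geq R).
\end{equation}

{\it Step 1: $g$ is bounded.} By \eqref{kq} and \eqref{zeta}, $(\cP-V)(1+2\zeta)\geq0$. Equivalently, $\mathcal T[\mu(1+2\zeta)]\geq0$. Lemma \ref{lm.comp} gives $F\leq C\mu$. Set $\bar g=\limsup_{r\to\infty}\sup_xg$, which is at least $1$.

{\it Step 2: the process spends time upstream.} Put $K_t=\int_0^tk(Z_{t'})\dd t'$. Let $\tau$ be the minimum of $r^3/7$ and the exit time of the speed from $(r/2,2r)$. We claim that
\begin{equation}\label{kill}
\EE\big[1-e^{-K_\tau}\big]\geq c_2>0\qquad\text{for }x\leq r^4/20\text{ and large }r .
\end{equation}
Otherwise $K_\tau\to0$ in probability along a sequence of initial points. The time spent in $\{X<-x_0\}$ before $\tau$ is then $o(r)$. This is impossible if $x/r^4\to-\infty$, since $\tau\geq r$ with probability tending to one. So we may assume that $x/r^4\to y\leq1/20$.

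Let $\tau'$ be the minimum of $\tau$ and the time at which $K=1$. By It\^o's formula and \eqref{zeta},
$$
\EE\int_0^{\tau'}q(X_t)|v_t|^{-1}\one_{X_t\geq-x_0}\dd t\leq1 .
$$
Hence $\EE\int_0^{\tau'}n(X_t)\dd t\leq Cr$, and Lemma \ref{lm.steer} applies with the switch at $\tau'$. Moreover, $\tau'=\tau$ with probability tending to one. Steering to $e_1$ gives $Y(1/7)<-1/20$. So the process spends a time $cr^3$ upstream with probability bounded below, a contradiction.

{\it Step 3: conclusion.} Put $\bar g_\vep=\bar g+\vep$, and enlarge $R$ so that $g\leq\bar g_\vep$ for $r\geq R$. In this region let $G=\bar g_\vep(1+\vep+\zeta)-g$. Then $G\geq\bar g_\vep-g\geq0$, and \eqref{kq}, \eqref{zeta} give
$$
\cP G\geq k(g-\vep\bar g_\vep),\qquad\text{hence}\qquad(\cP+k)G\geq k/2 .
$$
For any bounded stopping time $\tau$ before which the speed exceeds $R$, it follows that
$$
G(z)\geq\EE_z\Big[e^{-K_\tau}G(Z_\tau)+\tfrac12\big(1-e^{-K_\tau}\big)\Big].
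$$
If $x\leq r^4/20$, then \eqref{kill} gives $G\geq c_2/2$. If $x\geq r^4/20$, we stop at speed $R$ and use Lemma \ref{lm.esc}. Since $g\to1$ as $x\to+\infty$ on $\{r=R\}$, we get $G\geq c_3(\bar g-1)-o(1)$. The constants $c_2,c_3$ do not depend on $\vep$, and $g\leq\bar g_\vep(1+2\vep)-G$. Letting $r\to\infty$ and then $\vep\to0$, we find
$$
\bar g\leq\bar g-\min\big(c_2/2,\,c_3(\bar g-1)\big).
$$
Thus $\bar g=1$. The bound $G\geq c_2/2$ then shows that $g\leq1-c_2/4$ for $x\leq r^4/20$ and large $r$.
\end{proof}

\subsection{Linear problem}
The fast particles leaving the layer will be compared with
$$
p=\cG(\chi\one_{x<0}).
$$
This is the probability that the killed process generated by $-\cP_0$ dies in $\{x<0\}$. It is nonincreasing in $x$, and it is a smooth solution of $(\cP_0+\chi)p=0$ for $x>0$. Let $e_0=\cG(\chi\one_{-1<x<0})$. This function is lower semicontinuous. It is positive everywhere by the support theorem, since $\xi$ takes both signs. Also $p\geq\sum_{j\geq0}e_0(\cdot+j)$, where shifts act on $x$.

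\begin{lemma}\label{lm.p}
The following hold.

{\rm(a)} $p\geq c$ for $x\leq\jb v^4/20$.

{\rm(b)} $e^{-C\sqrt x}\leq\int p\mu\dd v\leq e^{-c\sqrt x}$ for large $x$.

{\rm(c)} If $B$ is centered at $(y,v_0)$, then $\cG\one_{2B}\leq C\jb{v_0}^4p(\cdot-y-1)$. If $\mathcal B$ is bounded, then $\cG\one_{\mathcal B}\leq C_{\mathcal B}\,e_0$.

{\rm(d)} Let $W(x)>0$ be convex and increasing. For large $R$, with constants independent of $W$,
$$
R^4\big(W'\one_{R\leq r\leq2R},p\big)\leq C\big(W\one_{R/4\leq r\leq4R},p\big).
$$
\end{lemma}

\begin{proof}
(a) By monotonicity we may take $x=\jb v^4/20$. For bounded $r$, use the positivity of $p$. For large $r$, steer to $e_1$ until $\varrho=\delta$, so that $Y<-1/20$. By \eqref{green}, the remaining displacement has expectation at most $C(\delta r)^4$. We choose $\delta$ small and use Markov's inequality.

(b) The upper bound follows from \eqref{kernel}. For the lower bound, let $\vartheta=1-16|v-Re_1|^2/R^2$ with $R$ large. On the ball $\{\vartheta>0\}$ we have $\xi\geq3R/4$, $\chi=0$ and
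$$
\cP_0\vartheta^2\leq CR^{-3}\vartheta-2A_0\nabla\vartheta\cdot\nabla\vartheta\leq CR^{-1}\vartheta^2 .
$$
For the last inequality, note that $A_0\nabla\vartheta\cdot\nabla\vartheta\geq cR^{-5}$ where $\vartheta\leq1/2$. So $e^{-C_1x/R^2}\vartheta^2$ is a subsolution on this ball if $C_1$ is large. Stop the process when it leaves the ball or reaches $x=0$. By (a), we get $p\geq ce^{-C_1x/R^2}\vartheta_+^2$. Hence $\int p\mu\dd v\geq ce^{-C_1x/R^2-R^2}$, and we take $R=x^{1/4}$.

(c) On the closure of $2B$, the first inequality follows from \eqref{green} and (a). It extends to all points by the strong Markov property at the hitting time of this set. The second is proved in the same way.

(d) Let $\mathcal S_t$ be the semigroup of the killed process. Since $p$ is a potential, $\mathcal S_tp\leq p$. So $(\mathcal S_t^*\varphi,p)\leq(\varphi,p)$ for $\varphi\geq0$. Take $t=R^3/7$ and $\varphi=W\one_{R/4\leq r\leq4R}$, and steer the adjoint process to $e_1$. For $R\leq r\leq2R$ this gives $\mathcal S_t^*\varphi\geq cW(x+cR^4)\geq c'R^4W'(x)$.
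\end{proof}

\subsection{Nonlinear problem}
Define
\begin{equation}\label{kappa}
\ka=\liminf_{x\to+\infty}\ -\frac1{\sqrt x}\log\Big(\int_x^{x+1}m\dd y+\int p(x+1,v)\mu\dd v\Big).
\end{equation}
By Proposition \ref{pr.decay} and Lemma \ref{lm.p}(b), $0<\ka<\infty$. From now on, $L\to\infty$ along a sequence that realizes the lower limit. We write $\bar n(x)$ for any bounded function that equals $e^{-\ka\sqrt x+o(\sqrt x)}$ as $x\to+\infty$ and does not depend on $L$. By \eqref{interp} and H\"older's inequality,
\begin{equation}\label{nbar}
n\leq\bar n,\qquad \int p\mu\jb v^3\dd v\leq\bar n .
\end{equation}
A quantity is called \emph{negligible} if it is $O(e^{-(\ka+c)\sqrt L})$ for some $c>0$.

We average in $x$ with the weights
\begin{equation}\label{weight}
w(x)=e^{-\lambda(L-x)_+},\qquad W(x)=\int_{-\infty}^xw,\qquad \lambda=\frac{2\ka}{\sqrt L}.
\end{equation}
The function $W$ is convex, $w\leq\lambda W$, and $W\leq CLw$ for $x\leq2L$. Since $t\mapsto2(1-t)+\sqrt t$ is concave on $[0,1]$,
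\begin{equation}\label{negl}
\int W\bar n^{1+\vep}\dd x\quad\text{and}\quad\int_{|x-L|\geq\vep L}W\bar n\dd x\quad\text{are negligible for each }\vep>0 .
\end{equation}
To separate the fast particles, we use
$$
E_L=8\log L,\qquad \psi(E)=4\log\big(1+e^{(E-E_L)/4}\big).
$$
We have $0\leq\psi''\leq\psi'/4$ and $\psi+\psi'\leq CL^{-2}e^{E/4}$. Also $\psi'\geq L^{-2}/2$ everywhere, and $\psi'\geq1/2$ for $E\geq E_L$. Set
$$
\Omega_1=W\psi'/\jb v,\qquad \Omega_2=w\psi'\jb v^3,\qquad \Omega=\Omega_1+\Omega_2,
$$
$$
N=\int wm\dd x,\qquad D=(\Omega_1,|h|),\qquad \Sigma=(\Omega,p).
$$
By the choice of $L$,
\begin{equation}\label{big}
N+\Sigma\geq e^{-(\ka+o(1))\sqrt L}.
\end{equation}
So negligible quantities are $o(N+\Sigma)$. By \eqref{negl}, so is $L^{-2}\int Wm\dd x$. Finally,
\begin{equation}\label{shift}
\Omega(x,v)\leq\Omega(x+t,v)\leq e^{\lambda t}\Omega(x,v),\qquad t\geq0 .
\end{equation}

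\begin{proposition}\label{pr.far}
There are $c_1,C_1>0$ such that
\begin{equation}\label{far1}
\big(\Omega,(c_1p-\sigma h)_+\big)=o(N+\Sigma).
\end{equation}
If $\sigma=-1$, then also
\begin{equation}\label{far2}
\big(\Omega,(-h-C_1p)_+\big)=o(N+\Sigma).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal I=\{x\leq2y_0\jb v^4\}$ and $\cO=\{x\geq y_0\jb v^4\}$. By Lemma \ref{lm.comp} and \eqref{negl}, we can fix $y_0\leq1/50$ so small that $(\Omega\one_{\mathcal I},1+|h|)$ is negligible. Take $c_1$ from Proposition \ref{pr.sign}.

{\it Step 1: a bounded supersolution.} Let $\Gamma$ be smooth, concave and nondecreasing, with $\Gamma(t)=t$ for $t\leq c_1/2$ and $\Gamma(t)=c_1$ for $t\geq2c_1$. Let $\eta$ be a smooth function that vanishes below $5y_0/4$ and equals one above $7y_0/4$. Put
$$
u=c_1+\eta(x/\jb v^4)\big(\Gamma(\sigma h)-c_1\big).
$$
Then $u$ is bounded, $u=c_1$ outside $\cO$, and $u\leq\sigma h$ outside $\mathcal I$. By Proposition \ref{pr.sign}, $u=\Gamma(\sigma h)$ in $\cO$ except on a bounded set $\mathcal B$. Moreover, $g$ is bounded wherever $\Gamma'(\sigma h)\neq0$. So \eqref{eqg} and the concavity of $\Gamma$ give
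\begin{equation}\label{super}
(\cP+\chi)u\geq c_1\chi\one_{x<0}-C\one_{\mathcal B}-C\one_{\cO}\big(|V|+\chi|h|\big).
\end{equation}
In particular $\cP u\geq-C$. By Lemma \ref{lm.reg}, $\|\nabla u\|_{L^2(B)}$ grows at most polynomially in $v$.

Let $\varphi\in C_c^\infty$ satisfy $0\leq\varphi\leq\Omega$, and put $\phi=\cG^*\varphi\leq\bar\phi:=\cG^*\Omega$. We have $\cP_0u=\cP u+A[f]:\nabla^2u-2A[f]v\cdot\nabla u$. An integration by parts gives
$$
(\phi,\cP_0u-\cP u)=-\iint\mu\,\nabla u\cdot\big(A[f]\nabla\phi+\phi\,b[f]+\phi\,A[f]v\big).
$$
We test \eqref{super} with $\mu\phi$ as in Lemma \ref{lm.dual}, and obtain
\begin{equation}\label{err}
(\varphi,c_1p-u)\leq C(\bar\phi,\one_{\mathcal B})+C\iint_{\cO}\mu\Big[\bar\phi\big(|V|+\chi|h|\big)+n|\nabla u|\big(\phi+|\nabla\phi|\big)\Big].
\end{equation}
For \eqref{far1}, it suffices to show that the right-hand side is $o(N+\Sigma)$, uniformly in $\varphi$.

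Cover $\cO$ by lattice cubes $B$ with centers $(y,v_0)$, $y\geq0$. On these cubes $\jb{v_0}\leq C\jb y^{1/4}$. Factors $e^{C\jb{v_0}}$, and the number of cubes with a given $y$, can therefore be absorbed in $\bar n(y)$. By Lemma \ref{lm.reg} applied to $\phi$, the contribution of $B$ to \eqref{err} is at most
\begin{equation}\label{cube}
\bar n(y)\big(\bar\phi+\Omega,\one_{2B}\big)=\bar n(y)\big(\Omega,\cG\one_{2B}\big)+\bar n(y)\big(\Omega,\one_{2B}\big).
\end{equation}
Fix $\delta\leq1/16$ with $8\ka\sqrt\delta\leq\ka_1$. By \eqref{negl}, the last term in \eqref{cube} has a negligible sum over $y\leq(1-\delta)L$.

{\it Step 2: sources with $y\leq\delta L$.} By Lemma \ref{lm.p}(c) and \eqref{shift}, we have $(\Omega,\cG\one_{2B})\leq C\jb{v_0}^4e^{\lambda y}\Sigma$. Here $\lambda y\leq\ka\sqrt y/2$. So the cubes with $Y\leq y\leq\delta L$ contribute at most
$$
\Sigma\sum_{y\geq Y}\bar n(y)e^{\ka\sqrt y/2},
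$$
and this sum tends to zero as $Y\to\infty$. For fixed $Y$, the cubes with $y\leq Y$ and the set $\mathcal B$ contribute at most $C_Y(\Omega,e_0)$. By \eqref{shift},
$$
\Sigma\geq\sum_{j\geq0}\big(\Omega,e_0(\cdot+j)\big)\geq\sum_{j\geq0}e^{-\lambda j}(\Omega,e_0)\geq\lambda^{-1}(\Omega,e_0).
$$
As $\lambda\to0$, the total contribution of this range is $o(\Sigma)$.

{\it Step 3: sources with $\delta L\leq y\leq(1-\delta)L$.} By Lemma \ref{lm.p}(c) and \eqref{nbar},
$$
(\Omega,\cG\one_{2B})\leq L^C\int W(x)\bar n(x-y-1)\dd x\leq e^{o(\sqrt L)}\Big(e^{-\lambda(L-y)}+e^{-\ka\sqrt{L-y}}\Big).
$$
We used that $-\lambda(L-x)-\ka\sqrt{x-y}$ is convex on $[y,L]$. For $t\in[\delta,1-\delta]$, both $\sqrt t+2(1-t)$ and $\sqrt t+\sqrt{1-t}$ are at least $1+c$. After multiplication by $\bar n(y)$, this range is therefore negligible.

{\it Step 4: sources with $y\geq(1-\delta)L$.} For $y\geq(1-2\delta)L$, the choice of $\delta$ gives $W(x)\leq CW(y)e^{\ka_1|x-y|^{1/2}}$ for all $x$. Hence
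$$
\Omega\leq CL^{-2}W(y)\,\Psi^+_{1/2}(\cdot-y)/\jb v .
$$
By \eqref{green}, this implies
$$
(\bar\phi+\Omega)(y,v)\leq CL^{-2}W(y)e^{3E/4}.
$$
By \eqref{Vb}, the terms with $|V|+\chi|h|$ contribute at most $CL^{-2}\int Wm=o(N+\Sigma)$.

For the gradient term, we also have $|\nabla u|\leq|\nabla h|\leq Cne^E$. Combined with the polynomial bound, this gives $\|\nabla u\|_{L^2(B)}\leq\bar n(y)^{1/8}e^{|v_0|^2/16}$. By Lemma \ref{lm.reg}, this term contributes at most $\int W\bar n^{9/8}$, which is negligible. This proves \eqref{far1}.

{\it Step 5: proof of \eqref{far2}.} Let $\sigma=-1$. By Lemma \ref{lm.p}(a), we can choose $C_1$ with $C_1p\geq2$ on $\mathcal I$. Since $h\geq-1$, the function $u_1=(-h-C_1p)_+$ vanishes near $\mathcal I$. As $g$ is bounded, Kato's inequality gives
$$
(\cP_0+\chi)u_1\leq C\one_{\cO}\Big(|V|+\chi|h|+n\big(|\nabla h|+|\nabla^2h|\big)\Big).
$$
Now $h$ is bounded, and each of its derivatives is $O(e^E)$. By interpolation, $|\nabla h|+|\nabla^2h|\leq C_\vep e^{\vep E}$ for every $\vep>0$. On $\cO$ we have $E\leq C\sqrt x$, so this factor is absorbed in $\bar n$. We also have $|\nabla h|+|\nabla^2h|\leq Cne^E$. Thus Lemma \ref{lm.dual} bounds $(\Omega,u_1)$ by terms that were estimated in Steps 2--4.
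\end{proof}

\begin{corollary}\label{cor.far}
We have $N+D\geq e^{-(\ka+o(1))\sqrt L}$ and $(\Omega_1,(\sigma h)_-)=o(N+D)$. If $\sigma=-1$, then $(\Omega_2,|h|)\leq C(N+D)$.
\end{corollary}

\begin{proof}
For $E\leq32E_L$ we have $\Omega_2\leq C\lambda E_L^2\,\Omega_1$. For larger energies we sum Lemma \ref{lm.p}(d) over dyadic $R\geq8\sqrt{E_L}$. Together these give $\Sigma\leq C(\Omega_1,p)$. By \eqref{far1}, $c_1(\Omega_1,p)\leq D+o(N+\Sigma)$. Hence $\Sigma\leq CD+o(N)$. The three claims now follow from \eqref{big}, \eqref{far1} and \eqref{far2}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The first bound in \eqref{rate} is contained in \eqref{nbar}. By Corollary \ref{cor.far}, negligible quantities and $L^{-2}\int Wm$ are $o(N+D)$.

{\it Step 1: the bulk is in local equilibrium.} Take $\ell=e^{\theta_0E_L}\leq L^{1/6}$. Let $\varphi$ be the product of $e^{\theta_0E}$ and a smooth cutoff, equal to one for $E\leq E_L$ and to zero for $E\geq E_L+1$. By \eqref{rad} and \eqref{slow},
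$$
\cP_0\varphi\geq c\Lambda_\ell-C\one_{r\leq R_0}-C\ell\jb v^{-1}\one_{E\geq E_L}.
$$
We test \eqref{kato} with $w\varphi\mu$. The transport term is at most $C\lambda E_L\iint w|f|\Lambda_\ell$ and can be absorbed. Since $w\leq\lambda W$, we obtain
$$
\iint w|f|\Lambda_\ell\leq CN+C\ell\lambda D\leq C(N+D).
$$
The weight $w$ changes by a bounded factor over distances of order $\ell$. So Lemma \ref{lm.loc} and \eqref{negl} give
\begin{equation}\label{bulk}
\iint w|f-\bP f|\Lambda'_\ell=o(N+D).
\end{equation}
Note that $\Lambda'_\ell=\jb v^3$ for $E\leq2E_L^2$.

{\it Step 2: fluxes of the fast particles.} For a smooth $\varphi(v)$ of polynomial growth, \eqref{eqg} and Proposition \ref{pr.decay} give
\begin{equation}\label{ident}
\int\xi\varphi f(x,v)\dd v=\int_x^\infty\!\!\int\Big[f\,\cP_0\varphi-\varphi\big(V\mu+Q(f,f)\big)\Big]\dd v\dd y .
\end{equation}
Integration against $w(x)$ turns $\int_x^\infty\dd y$ into integration against $W(y)$.

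First take $\varphi=\psi$. By \eqref{rad} and \eqref{slow}, $\psi'/4r\leq\cP_0\psi\leq C\psi'/r$ for $r\geq R_0$. For $r\leq R_0$ we have $\cP_0\psi=O(L^{-2})$. Define
$$
\cD(x)=\int_x^\infty\!\!\int_{r\geq R_0}|f|\,\cP_0\psi\dd v\dd y\geq0 .
$$
Then
\begin{equation}\label{DD}
cD-o(N+D)\leq\int w\cD\dd x\leq CD .
\end{equation}
We have $f=\sigma|f|-2\sigma(\sigma f)_-$. So \eqref{ident}, \eqref{Vb}, \eqref{interp} and Corollary \ref{cor.far} yield
\begin{equation}\label{flux1}
\int w\,\Big|\int\xi\psi f\dd v-\sigma\cD\Big|\dd x=o(N+D).
\end{equation}

Next let $\eta_L$ be a standard cutoff in $E/E_L^2$, equal to one for $E\leq E_L^2$ and to zero for $E\geq2E_L^2$. Then
$$
|\cP_0(1-\eta_L)|\leq CE_L^{-2}\,\psi'/\jb v,\qquad |\cP_0(v_i(1-\eta_L))|\leq CE_L^{-1}\,\psi'/\jb v .
$$
Both $1-\eta_L$ and $v_i(1-\eta_L)$ are bounded by $CL^{-3}e^{E/2}$. Using them in \eqref{ident}, together with $\mathcal J(f)=0$, we get
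\begin{equation}\label{flux2}
\int w\Big(E_L\Big|\int\xi\eta_Lf\dd v\Big|+\Big|\int\xi v\,\eta_Lf\dd v\Big|\Big)\dd x=o(N+D).
\end{equation}

{\it Step 3: response of the bulk.} Put $\Xi=\psi-E+E_L(1-\eta_L)$. Since $\mathcal J(f)=0$,
$$
\int\xi\psi f\dd v=E_L\int\xi\eta_Lf\dd v+\int\xi\,\Xi f\dd v .
$$
We have $|\Xi|\leq C\jb v^2$ for $E\leq2E_L^2$, and $|\Xi|\leq Ce^{-E/8}$ beyond. Thus the functions $\xi\eta_L$, $\xi v\eta_L$ and $\xi\Xi$ are bounded by $C\Lambda'_\ell$. As $L\to\infty$ they converge pointwise to $\xi$, $\xi v$ and $-\xi E$. By \eqref{bulk}, we may replace $f$ by $\bP f$ in their moments. Then \eqref{flux1} and \eqref{flux2} become
$$
\int w\,\big|\mathcal J(\bP f)-(0,0,-\sigma\cD)\big|\dd x=o(N+D).
$$
In view of \eqref{Hstar}, this means that
\begin{equation}\label{mode}
\int w\,\big|\bP f-\sigma\gamma_*^{-1}\cD H_*\big|\dd x=o(N+D).
\end{equation}
By \eqref{bulk}, \eqref{mode} and \eqref{DD}, we have $N\leq CD$. Therefore
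\begin{equation}\label{I}
I:=\int w\cD\dd x\geq c(N+D)\geq e^{-(\ka+o(1))\sqrt L}.
\end{equation}

{\it Step 4: density and temperature.} By Lemma \ref{lm.comp}, the velocities with $r\geq CL^{1/4}$ make a negligible contribution to $\iint w|f|$ if $C$ is large. Hence
$$
\iint_{E\geq E_L}w|f|\leq CL^{1/4}\lambda D+o(I)=o(I).
$$
Since $\rho-1=\int f\dd v$ and $\int H_*\dd v=1$, \eqref{bulk} and \eqref{mode} give
\begin{equation}\label{rho}
\int w\,\big|\rho-1-\sigma\gamma_*^{-1}\cD\big|\dd x=o(I).
\end{equation}
If $\sigma=-1$, Corollary \ref{cor.far} also gives $\iint_{E\geq E_L}w\jb v^2|f|\leq CE_L^{-1/2}I$. Now $T-1=\int(\frac23E-1)f\dd v+O(n^2)$ and $\int(\frac23E-1)H_*\dd v=s^2-1$. In this case we therefore have
\begin{equation}\label{T}
\int w\,\big|T-1-(1-s^2)\gamma_*^{-1}\cD\big|\dd x=o(I).
\end{equation}

It remains to choose the points. We have $\cD(x)\leq C\int_x^\infty m$. So, for each fixed $\vep>0$, the set $\{|x-L|\geq\vep L\}$ makes a negligible contribution to $I$. By \eqref{I}--\eqref{T} and Chebyshev's inequality, there are points $x_L$ with $x_L/L\to1$ such that
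$$
\cD(x_L)\geq e^{-(\ka+o(1))\sqrt L},\qquad \rho(x_L)-1=\big(\sigma\gamma_*^{-1}+o(1)\big)\cD(x_L),
$$
and, if $\sigma=-1$,
$$
T(x_L)-1=\big((1-s^2)\gamma_*^{-1}+o(1)\big)\cD(x_L).
$$
By \eqref{param}, $1-s^2$ is the right-hand side of \eqref{ratio}. Returning to the original variables only changes $\ka$ by a constant factor. The proof of Theorem \ref{main} is complete.
\end{proof}

\section{Appendix}

\begin{lemma}\label{lm.reg}
Let $B$ be centered at $(x_0,v_0)$, and let $u$ be smooth on $2B$. If $|\cP_0u|$ or $|\cP_0^*u|$ is at most $C|u|+S$, then
$$
\|u\|_{L^2(B)}+\|\nabla u\|_{L^2(B)}\leq C\jb{v_0}^C\big(\|u\|_{L^1(2B)}+\|S\|_{L^2(2B)}\big).
$$
If $|u|\leq C$ and $\cP u\geq-C$, then $\|\nabla u\|_{L^2(B)}\leq C\jb{v_0}^C$.
\end{lemma}

\begin{proof}
Let $1\leq t<t'\leq2$, and let $\Lambda$ denote any constant of the form $C(\jb{v_0}/(t'-t))^C$. Let $\eta$ be a cutoff that equals one on $tB$ and is supported in $\frac{t+t'}2B$. Since $A_0\geq c\jb v^{-3}I$, Caccioppoli's inequality and the equation give
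$$
\|\eta u\|_{L^2_xH^1_v}+\|\xi\pa_x(\eta u)\|_{L^2_xH^{-1}_v}\leq\Lambda\big(\|u\|_{L^2(t'B)}+\|S\|_{L^2(2B)}\big).
$$
The left-hand side controls $\|\eta u\|_{H^{1/3}(\R^4)}$, by the hypoelliptic estimate of \cite{Bo}. We combine this with $\|\cdot\|_{L^2}\leq\vep\|\cdot\|_{H^{1/3}}+C\vep^{-6}\|\cdot\|_{L^1}$, and find
$$
\|u\|_{L^2(tB)}\leq\tfrac12\|u\|_{L^2(t'B)}+\Lambda\big(\|u\|_{L^1(2B)}+\|S\|_{L^2(2B)}\big).
$$
The usual iteration over nested cubes removes the first term on the right. This proves the first claim. For the second, test the inequality with $\eta^2(\sup u-u)$.
\end{proof}

\begin{lemma}\label{lm.cpt}
If $u_j$ and $\cP_0u_j$ are bounded in $L^1_{\rm loc}(\R^4)$, then $u_j$ is relatively compact in $L^1_{\rm loc}(\R^4)$.
\end{lemma}

\begin{proof}
We may assume that $u_j$ and $(\cP_0+\chi)u_j$ converge weakly as measures. For $\varphi\in C_c^\infty(B)$ with $|\varphi|\leq1$, the functions $\phi=\cG^*\varphi$ are uniformly bounded. We use the $L^q$ estimates of Rothschild and Stein \cite{RS}. They bound $\phi$ in $W^{2/3,q}_{\rm loc}$ and $\nabla^2\phi$ in $L^q_{\rm loc}$, in terms of local $L^q$ norms of $\phi$ and $\cP_0^*\phi$, for all $1<q<\infty$. By interpolation and the Sobolev embedding, the functions $\phi$ and $\nabla\phi$ are locally equicontinuous. Let $\eta$ be a cutoff equal to one on $B$. Then
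$$
(\varphi,u_j-u_i)=\big(\eta\phi,(\cP_0+\chi)(u_j-u_i)\big)-\big([\cP_0^*,\eta]\phi,\,u_j-u_i\big)
$$
tends to zero uniformly in $\varphi$. So $u_j$ is a Cauchy sequence in $L^1(B)$.
\end{proof}

The last lemma shows that the layer has little effect on fast particles, including those near the grazing set $\xi=0$.

\begin{lemma}\label{lm.bar}
Let $k$ and $q$ be as in \eqref{kq}. For every $\vep>0$ there are $R\geq R_0$ and a smooth function $\zeta$ on $\{r\geq R\}$ satisfying \eqref{zeta}.
\end{lemma}

\begin{proof}
For a function $G(x,\xi,r)$, \eqref{exp} gives
\begin{equation}\label{PG}
\cP G=\xi G_x-A_{11}G_{\xi\xi}+O\big(r^{-1}|G_\xi|+r^{-2}|G_r|+r^{-2}|G_{\xi r}|+r^{-3}|G_{rr}|\big).
\end{equation}
Here $0\leq A_{11}\leq C/r$, and $A_{11}\geq c/r$ for $|\xi|\leq r/2$. Let $\delta\in(0,1/4)$ be a small parameter. We build $\zeta$ from three pieces.

{\it Away from the grazing set.} Put $\bar q(x)=\int_x^\infty q$ and $\zeta_1=-4\bar q\,r^{-1}\xi/(\xi^2+\delta^2)$. Then
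\begin{equation}\label{z1}
\cP\zeta_1\geq2qr^{-1}\one_{|\xi|\geq\delta}-C_\delta\,\bar q\,r^{-2}.
\end{equation}

{\it Near the grazing set.} Let $\eta(y)=1/(1+e^y)$ with $y=x/r$. We have $|\eta''|\leq|\eta'|$ and $\jb y^2|\eta'|\leq C\sqrt\eta$. For $y\geq-1$, also $1/4\leq|\eta'|/\eta\leq1$. Let $\Theta(\xi)\geq0$ be bounded, with bounded derivative. By \eqref{PG} and Young's inequality,
\begin{equation}\label{bracket}
r\cP(-\eta\Theta)\geq\eta\Big[\xi\frac{|\eta'|}\eta\Theta+rA_{11}\Theta''-C\big(\Theta+|\Theta'|\big)\Big]-C_\Theta r^{-3}.
\end{equation}
First take $\Theta_0=e^{-\beta/(1+\xi)}\one_{\xi>-1}$. With $a=\beta/(1+\xi)^2$, we have
$$
\Theta_0'=a\Theta_0,\qquad \Theta_0''=a^2\big(1-2(1+\xi)/\beta\big)\Theta_0 .
$$
Choose $\xi_0$ large, then $\beta$ large, and then $r$ large. For $y\geq-1$, the bracket in \eqref{bracket} is at least $\Theta_0$, as we check in three ranges.
\begin{itemize}
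\item For $-1<\xi\leq\xi_0$, the number $a$ is large and the term $ca^2$ dominates.
\item For $\xi_0\leq\xi\leq\beta/4-1$, the quantity $ca^2-Ca$ is bounded below and $\xi/4$ dominates.
\item For larger $\xi$, both $a$ and $|\Theta_0''|/\Theta_0$ are at most one, and $\xi/4$ dominates again.
\end{itemize}
Next let $\Theta_\delta$ be the product of $\sqrt{\xi^2+\delta^2}$ and a fixed cutoff, equal to one on $[-1/4,1/4]$ and supported in $(-1/2,1/2)$. Then $\Theta_\delta$ and $\Theta_\delta'$ are bounded uniformly in $\delta$. Moreover, $\Theta_\delta''\geq(3\delta)^{-1}\one_{|\xi|\leq\delta}-C\one_{|\xi|\leq1/2}$. Set
$$
\zeta_2=-C_2\,\delta\,\eta(x/r)\big(C_3\Theta_0+\Theta_\delta\big).
$$
Take $C_3$ large, and then $C_2$ large, both independent of $\delta$. By \eqref{bracket},
\begin{equation}\label{z2}
\cP\zeta_2\geq2qr^{-1}\one_{\{|\xi|\leq\delta,\ x\leq r\}}-Cr^{-4}\quad\text{for }x\geq-r,\qquad \cP\zeta_2\geq-C\delta r^{-1}\quad\text{for all }x .
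\end{equation}
For the second bound we used that $\xi\geq-1$ on the support of $\zeta_2$.

{\it Far downstream.} Let $\zeta_3=-r^{-1/2}$. By \eqref{rad} and \eqref{slow}, $\cP\zeta_3\geq cr^{-7/2}$ for $x\geq x_1$. For all $x$ we have $|\cP\zeta_3|\leq Cr^{-7/2}$.

Now set $\zeta=\zeta_1+\zeta_2+\zeta_3$, and let $r$ be large depending on $\delta$. For $-x_0\leq x\leq\sqrt r$ we have $\bar q\leq C\sqrt r\,q$. There \eqref{z1} and \eqref{z2} give $\cP\zeta\geq q/r$, since the error $Cr^{-4}$ is absorbed by $q/r$ for $x\leq x_1$ and by $\cP\zeta_3$ for $x\geq x_1$. For $x\geq\sqrt r$, the term $\cP\zeta_3$ dominates $q/r$ and all the errors. For $x<-x_0$ we have $\cP\zeta\geq-C\delta r^{-1}-C_\delta r^{-2}$. Finally, $|\zeta|\leq C\delta+C_\delta r^{-1/2}$. Taking $\delta$ small and then $R$ large gives \eqref{zeta}.
\end{proof}

\end{document}
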